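\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cov}{\operatorname{cov}}
\numberwithin{equation}{section}

\title{Online Metric Facility Location with Many Commodities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study online multi-commodity facility location. Each of $n$ requests names a point of a metric space and a subset of $s$ commodities, and must be connected on arrival to open facilities that together offer this subset. Castenow et al.\ (2020) placed the optimal competitive ratio between $\Omega(\sqrt s+\log n/\log\log n)$ and $O(\sqrt s\log n/\log\log n)$, provided that a facility offering all commodities is the cheapest one per commodity. We show that neither bound is tight. For $n\ge s$, the optimal randomized ratio is
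\[
 \sqrt{\frac{s\log n}{\log s}}+\frac{\log n}{\log\log n}
\]
up to a factor $(\log\log n)^{O(1)}$. We also remove the assumption on the costs. For arbitrary opening costs, the same expression is the optimal ratio up to a factor polylogarithmic in $s\log n$, whereas the known upper bound was linear in $s$. Our algorithms carry the commodities of a facility from one distance scale to the next, and so avoid learning them again at every scale. The lower bound holds on a known tree, with costs that depend only on the number of commodities offered.
\end{abstract}

\section{Introduction}

In online facility location~\cite{Mey01}, clients appear in a metric space and must be connected at once to open facilities. Its multi-commodity version, defined offline by Ravi and Sinha~\cite{RS04} and online by Castenow, Feldkord, Knollmann, Malatyali and Meyer auf der Heide~\cite{CFK20}, lets clients ask for different services. There is a set $S$ of $s$ commodities. A facility offers a subset of $S$, and its price depends on this subset and on its site. A request demands a subset of $S$, and pays its distance to each facility that it uses. The goal is to minimize the sum of prices and distances.

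An online algorithm must learn both \emph{where} the optimal facilities are and \emph{what} they offer. With one commodity, only the first task remains, and the optimal ratio on $n$ requests is $\Theta(\log n/\log\log n)$~\cite{Fot08}. On a single point, only the second remains, and the problem is online set cover with $s$ elements and possibly exponentially many sets.

Castenow et al.~\cite{CFK20} assume what we call a \emph{bulk discount}: at every site, the facility offering all of $S$ has the lowest price per commodity. Their bounds on the optimal randomized ratio are
\[
 \Omega\!\left(\sqrt s+\frac{\log n}{\log\log n}\right)
 \qquad\text{and}\qquad
 O\!\left(\sqrt s\cdot\frac{\log n}{\log\log n}\right).
\]
Without the discount, one can serve each commodity separately, at a ratio of $O(s\log n/\log\log n)$. This leaves two questions. Do the costs of the two tasks add or multiply? And is a dependence on $s$ near $\sqrt s$ possible for arbitrary prices? We answer both.

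\subsection{Our results and techniques}

Put $\Psi(s,n)=\sqrt{s\log n/\log s}+\log n/\log\log n$.

\medskip
\noindent\textbf{Theorem (Informal version of Theorems~\ref{thm:bulk}, \ref{thm:general} and~\ref{thm:lower}).}
\emph{For $n\ge s$, the optimal randomized competitive ratio is $\Omega(\Psi)$. It is at most $\Psi\cdot O((\log\log n)^4)$ under a bulk discount, and at most $\Psi\cdot O(\log^4(s\log n))$ for arbitrary prices.}
\medskip

Thus the two costs neither add nor multiply. For $s=\log^2n$, and ignoring powers of $\log\log n$, the earlier bounds were $\log n$ and $\log^2n$, and the answer is $\log^{3/2}n$. When $s\ge\log^{12}n$, our bounds under a bulk discount differ only by a factor $O(\sqrt{\log\log n})$. We do not determine the ratio up to a constant factor, and for bounded $s$ the earlier bounds are already tight. Our algorithms know neither $n$ nor the optimum. The results concern the competitive ratio only, and we do not claim polynomial running time.

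\paragraph{Costs with a bulk discount.}
Consider an optimal facility of price $1$ that offers $a$ commodities. Approaching it with facilities that offer all of $S$ costs $s/a$ at each of about $h=\log n/\log s$ distance scales. Approaching it with each commodity separately costs $1$ for every pair of a commodity and a scale. We reduce the latter cost to roughly one payment per commodity plus a small payment per scale. Balancing $a$ against $sh/a$ then gives $\sqrt{sh}$.

\medskip\noindent$\rhd$ \textbf{Old commodities at new locations.}
As in Meyerson's algorithm, a commodity is purchased near a request with probability proportional to its current connection cost. A small fraction of the purchases leave a \emph{marker}. A marker lists the commodities of the nearest earlier purchases and covers most of them greedily.

\medskip\noindent$\rhd$ \textbf{New commodities at old locations.}
A commodity that appears late is missing from the existing lists. Each purchase therefore also sends it to a random nearby marker that does not list it. Its later purchases can only choose markers that are closer to the optimal facility, so their number is logarithmic in the number of markers (Lemma~\ref{lem:light}). There are only polylogarithmically many markers nearby, unless the algorithm has spent enough there to pay for a full facility (Lemma~\ref{lem:heavy}).

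\paragraph{Arbitrary costs.}
Now a full facility may not exist. We replace it by a greedy \emph{bundle} of about $W$ facilities, which skips any remaining commodities that cannot be covered efficiently. A bundle at a finer scale tries to cover only what its parent covered. Over all scales together, an optimal facility then loses at most $s/W$ of its commodities (Claim~\ref{cl:residual}). We learn these lost commodities, and the right sequence of bundles, by multiplicative updates in which a new bundle inherits weight from its parent. Up to logarithms of $s\log n$, the cost is $W\log n+s/W$.

\paragraph{Lower bounds.}
We place fresh random commodities at each level of a hidden path in a tree. At every level the algorithm must either buy $\sqrt{s/h}$ commodities one by one or pay as much to anticipate them. One facility at the end of the path serves all $h$ levels cheaply.

\subsection{Related work}

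\paragraph{Offline facility location with services.}
Ravi and Sinha~\cite{RS04} give a logarithmic approximation for the offline problem. Constant factors are known for structured prices, such as ordered service installation costs~\cite{SSL04} and hierarchical costs~\cite{ST10}.

\paragraph{Online metric facility location.}
Our opening probabilities follow Meyerson~\cite{Mey01}. The choice between single commodities and full facilities is due to Castenow et al.~\cite{CFK20}, who also give a deterministic $O(\sqrt s\log n)$-competitive algorithm. Our lower bound combines their random commodities with the tree of Fotakis~\cite{Fot08}. We charge facilities left behind on the tree as in Levin's amplification lemma for set cover~\cite{Lev26}.

\paragraph{Online covering and learning.}
Section~\ref{sec:general} uses the multiplicative updates and threshold rounding of Alon et al.~\cite{AAA06,AAA09}. Their bounds for non-metric facility location are a product of logarithms of the numbers of clients and of facilities, and the latter logarithm can exceed $s$ here. Passing weight to successors is the idea behind tracking the best expert~\cite{HW98}. The fact that a greedy cover leaves little of any one set uncovered also underlies universal set cover~\cite{JLN05}. We repair rounding failures by the filtering and clustering of Shmoys, Tardos and Aardal~\cite{STA97}.

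\section{Preliminaries}

The algorithm knows a finite metric space $(X,d)$, a set $S$ of $s\ge2$ commodities, and a finite family of permitted facilities. A facility $F$ has a site in $X$, a nonempty set $\sigma_F\subseteq S$ of offered commodities, and a price $f(F)>0$. Every commodity is offered by some facility. An oblivious adversary presents requests $(v_j,D_j)$ with $v_j\in X$ and $\varnothing\ne D_j\subseteq S$. Each request is connected irrevocably to open facilities that together offer $D_j$, and pays the sum of its distances to them. An algorithm is $R$-competitive if $\E[\ALG]\le R\cdot\OPT$.

A facility is \emph{full} if it offers $S$. The prices have a \emph{bulk discount} if the site of every facility $F$ permits a full facility of price at most $s f(F)/|\sigma_F|$.

\paragraph{Notation.}
Distances to a facility refer to its site. We write $[x]_+=\max\{x,0\}$ and $\alpha(D)=\sum_{e\in D}\alpha_e$, and $\log$ is to base two. We assume $n\ge\max\{s,4\}$. Our upper bounds for this value of $n$ also cover shorter inputs.

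\paragraph{Guessing the parameters.}
Both of our upper bounds $R(n)$ satisfy $\sqrt2R(n)\le R(n^2)=O(R(n))$, so the usual doubling argument applies.

\begin{observation}\label{obs:doubling}
Suppose that an algorithm, given $n$ and $\Lambda$, has expected cost $O(R(n))\Lambda$ on every input with at most $n$ requests and optimum at most $\Lambda$. Then there is an $O(R(n))$-competitive algorithm that knows neither value.
\end{observation}
\begin{proof}
Start with the bound $\max\{s,4\}$ on $n$ and square it whenever it is exceeded. Let $\Lambda$ be the optimum of the input so far, rounded up to a power of two. Restart whenever either value changes. The restart times depend only on the input, and the costs sum geometrically in both parameters.
\end{proof}

\paragraph{Scales and the comparison solution.}
Rescale so that $\Lambda=ns$, and round every price up to a power of two that is at least $1$. A bulk discount now holds with an extra factor $2$. Let $\mathcal P$ be the set of powers of two in $[1,16\Lambda]$, and put $\ell=|\mathcal P|=\Theta(\log n)$.

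Fix an optimal solution for the original prices. Assign each commodity of $D_j$ to one facility $c$ that serves it in this solution, and let $D_{jc}$ be the set assigned to $c$. We say that $j$ \emph{uses} $c$ if $D_{jc}\ne\varnothing$. From now on, $c$ always denotes a used optimal facility. Let $r_{jc}$ be the smallest power of two that is at least $\max\{1,d(v_j,c)\}$. There are at most $ns$ pairs in which $j$ uses $c$. Hence $f(c),r_{jc}\le2\Lambda$ and
\begin{equation}\label{eq:opt}
 \sum_c f(c)\le3\Lambda,\qquad \sum_{j\text{ uses }c}r_{jc}\le3\Lambda .
\end{equation}
For the current request $(v,D)$ and $e\in D$, put $b_e=\min\{f(F)+d(v,F):e\in\sigma_F\}\le4\Lambda$. We can always \emph{serve $e$ directly} at cost $b_e$.

\paragraph{Steps and charges.}
Our algorithms spend $T=8s\Lambda$ \emph{steps} on each request before connecting it. Each step computes shares $0\le\alpha_e\le b_e$ for $e\in D$. We set $\alpha_e=0$ outside $D$, and write $\kappa=\alpha(D)\le T/2$. The \emph{charge} of the step is $\kappa/T$, of which $\alpha_e/T$ belongs to $e$. Let $\Gamma$ be the total charge of all steps. It is a bounded random variable.

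\begin{observation}\label{obs:wait}
Suppose that in each step $t$ a number $z_t\ge0$ is determined by the past, and a success then occurs with probability at least $z_t/P$. If no execution has more than $q$ successes, then $\E[\sum_tz_t]\le qP$.
\end{observation}
\begin{proof}
The expected number of successes is at least $\E[\sum_tz_t]/P$.
\end{proof}

\section{Opening costs with a bulk discount}\label{sec:bulk}

We first reduce the cost to purchases of single commodities made close to optimal facilities. We then count these purchases separately where the algorithm has spent little and where it has spent much.

\begin{theorem}[Bulk discount]\label{thm:bulk}
Under a bulk discount, there is a randomized algorithm with competitive ratio
\[
 O\!\left(\sqrt{\frac{s\log n\,\log\log n}{\log s}}+\log^6n\right).
\]
\end{theorem}

\subsection{The algorithm and its purchases}

Set $h=\log n/\log s$ and
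\[
 \mu=\max\{4,\sqrt s\},\qquad W=\lceil\sqrt s/\ell^2\rceil,\qquad
 M=\lceil\sqrt s\,\ell^2\rceil,\qquad N=4\ell M .
\]
Note that $N/W\le8\ell^5$.

Consider a step of request $(v,D)$. Let $d_e$ be the minimum of $b_e$ and the distance from $v$ to an open facility offering $e$. Let $\delta$ be the minimum of $4s\Lambda$ and the distance from $v$ to an open full facility. The request can be served at cost $\kappa=\min\{\delta,\sum_{e\in D}d_e\}$. We split $\kappa$ into shares proportional to the values $d_e$, so that $\alpha_e\le d_e$. The step takes at most one of the following actions. Their probabilities sum to at most $2\kappa/T\le1$.

\begin{enumerate}
\item If some full facility lies within $\delta/\mu$ of $v$, let $F$ be a cheapest one. Open it with probability $\kappa/(Tf(F))$.
\item For each $e\in D$ with $d_e\ge10$, let $r$ be the largest power of two that is at most $d_e/10$. If some facility offering $e$ lies within $r$ of $v$, let $F$ be a cheapest one and put $\pi=f(F)$. Open it with probability $\alpha_e/(T\pi)$. We call this a \emph{purchase} of $e$, with \emph{price} $\pi$, \emph{scale} $r$ and \emph{location} $v$.
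\end{enumerate}
A purchase is followed by three operations, in this order. They refer only to purchases and markers of the same price $\pi$, and the current purchase counts among the purchases.
\begin{enumerate}[label=(\alph*)]
\item The \emph{candidates} are the markers within $r$ of $v$ whose lists do not contain $e$. If there are any, choose one uniformly. Among facilities that offer $e$ and have price at most $\pi$, open one closest to the chosen marker.
\item With probability $1/(W\ell)$, create a \emph{marker} at $v$. Its permanent \emph{list} consists of the commodities of the $N$ purchases so far that are nearest to $v$, or of all purchases if there are fewer. Then open $W$ facilities greedily. Each has price at most $\ell\pi$, lies within $r$ of $v$, and offers as many listed commodities as possible that the preceding ones do not.
\item If at least $M$ purchases of scale $r$ lie within $r$ of $v$, open a full facility of price at most $2M\pi$ within $r$ of $v$, if there is one.
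\end{enumerate}
After the last step, we serve the request at its current cost $\kappa$.

\subsection{Reducing cost to purchases}

\begin{lemma}\label{lem:cost}
It holds that $\E[\ALG]\le7\,\E[\Gamma]$.
\end{lemma}
\begin{proof}
The value $\kappa$ does not increase during a request, so serving all requests costs at most $\Gamma$. Each of actions 1 and 2 has expected cost at most $\E[\Gamma]$. Operation (a) costs at most $\pi$, and (b) costs at most $\pi$ in expectation.

Suppose that (c) opens a facility at a purchase with location $v$ and scale $r$. A later purchase of scale $r$ has $d_e\ge10r$, so its location is at distance at least $9r$ from $v$. For fixed $\pi$ and $r$, the groups of $M$ purchases that trigger (c) are therefore disjoint. Hence (c) costs at most twice the total price of all purchases.
\end{proof}

Put $a=\sqrt{sh/\log\ell}$, and call $c$ \emph{small} if $|\sigma_c|\le a$. A purchase of $e$ during request $j$ is a \emph{$c$-purchase} if $c$ is small, $e\in D_{jc}$, and $d_e\ge400r_{jc}$. Its scale satisfies $r>d_e/20\ge20r_{jc}$. Thus its location is within $r/20$ of $c$, and its price is at most $f(c)$. Let $\Pi$ be the total price of the $c$-purchases over all $c$.

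\begin{lemma}\label{lem:reduce}
It holds that $\E[\Gamma]\le O(\mu+a+sh/a)\Lambda+\E[\Pi]$.
\end{lemma}
\begin{proof}
First consider the steps whose request $j$ uses a facility $c$ that is not small. Those with $\delta<\mu r_{jc}$ have total charge at most $3\mu\Lambda$, by $\kappa\le\delta$ and \eqref{eq:opt}.

In the other steps, $d(v,c)\le\delta/\mu$. The site of $c$ permits a full facility of price at most $P=2sf(c)/a$, so action 1 occurs with probability at least $\kappa/(TP)$. It opens a full facility within $2\delta/\mu$ of $c$. Any later such step for $c$ then has a value $\delta'\le\delta'/4+2\delta/\mu$, that is, $\delta'\le8\delta/(3\mu)$. These values lie in $[1,4s\Lambda]$, so there are $O(h)$ successes. By Observation~\ref{obs:wait}, the expected charge is $O(hsf(c)/a)$.

Next consider a share $\alpha_e$ with $e\in D_{jc}$ and $c$ small. Shares with $d_e<400r_{jc}$ have total charge at most $400a\sum r_{jc}=O(a\Lambda)$. For any other share, $c$ itself lies within $r$ of $v$. Thus action 2 is available, and the expected price of the resulting $c$-purchase is exactly $\alpha_e/T$.
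\end{proof}

\begin{claim}[Scales decrease]\label{cl:scales}
If a facility offering $e$ is open within distance $x$ of $c$, then every later $c$-purchase of $e$ has scale less than $x/9$. In particular, the scales of successive $c$-purchases of $e$ decrease by a factor of more than $8$.
\end{claim}
\begin{proof}
A later $c$-purchase of scale $r$ satisfies $10r\le d_e\le x+r/20$. A $c$-purchase of scale $r$ opens a facility within $1.05r$ of $c$, and $1.05/9<1/8$.
\end{proof}

Call $(c,\pi)$ \emph{critical} if $\sqrt s/\ell<|\sigma_c|\le a$ and $f(c)/\ell\le\pi\le f(c)$. By Claim~\ref{cl:scales}, there are at most $|\sigma_c|\ell$ $c$-purchases. Those for which $(c,\pi)$ is not critical therefore have total price at most
\begin{equation}\label{eq:noncritical}
 (\sqrt s+a)f(c).
\end{equation}

\subsection{Bounding the purchases at light scales}

Fix a critical pair $(c,\pi)$. In this subsection, all purchases and markers have price $\pi$. Give each purchase weight $1$, and an additional weight $W\ell$ if it creates a marker. Let $\omega(x)$ be the total weight, at the end of the execution, of the purchases within distance $x$ of $c$. A scale $r$ is \emph{light} if $\omega(2r)\le N$, and \emph{heavy} if $\omega(r/8)>N$. At most four scales are neither.

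\begin{claim}[Nested candidates]\label{cl:nested}
Consider a $c$-purchase of $e$ at a light scale $r$, with candidate set $Z$. Let $Z'$ be the candidate set of a later $c$-purchase of $e$. Then $Z'\subseteq Z$, and every marker in $Z'$ is strictly closer to $c$ than the marker chosen from $Z$.
\end{claim}
\begin{proof}
Let $v$ be the location of the first purchase, let $r'<r/8$ be the scale of the second, and take $z'\in Z'$. Then $d(z',c)\le1.05r'<r/7$, so $d(z',v)<r/4$.

Suppose that $z'$ was created by the first purchase or afterwards. All purchases within $r/4$ of $z'$ lie within $2r$ of $c$, so there are at most $N$ of them. The first purchase is one of them. Hence $z'$ lists $e$, contradicting $z'\in Z'$. Thus $z'$ already existed, and $z'\in Z$.

Let $z$ be the marker chosen from $Z$. The second purchase shows that a facility of price $\pi$ offering $e$ lies within $1.05r'$ of $c$. Operation (a) of the first purchase therefore opened a facility offering $e$ within $2d(z,c)+1.05r'$ of $c$. By Claim~\ref{cl:scales}, this distance exceeds $9r'$. We conclude that $d(z,c)>3r'>d(z',c)$.
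\end{proof}

\begin{lemma}[Light scales]\label{lem:light}
The expected number of $c$-purchases of price $\pi$ whose scale is not heavy is $O(a\log\ell+\sqrt s+\ell^6)$.
\end{lemma}
\begin{proof}
The scales that are neither light nor heavy contribute at most $4a$ purchases. For each scale $r$, let $z_r$ be the first marker created by a $c$-purchase of scale $r$. We divide the $c$-purchases at light scales into three cases.

\smallskip\noindent\emph{(1) Purchases up to the one that creates $z_r$.}
Each creates a marker with probability $1/(W\ell)$. Over all scales, their expected number is at most $W\ell^2\le\sqrt s+\ell^2$.

\smallskip\noindent\emph{(2) Later purchases of a commodity listed by $z_r$.}
The facility $c$ was eligible in all $W$ greedy rounds at $z_r$. If it offers $g$ listed commodities that remain uncovered, then every round covered at least $g$. Hence $g\le N/W$. By Claim~\ref{cl:scales}, a covered commodity has no later $c$-purchase of scale $r$, and an uncovered one has at most one. This case contributes at most $\ell N/W\le8\ell^6$.

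\smallskip\noindent\emph{(3) Remaining purchases.}
Here $z_r$ is a candidate, so the candidate set $Z$ is nonempty. Fix $e\in\sigma_c$. Number the $c$-purchases of $e$ with nonempty candidate sets, light or not, in time order. There are at most $\ell$ of them, and the light ones form a suffix. Call such a purchase \emph{lucky} if it chooses one of the $\lceil|Z|/2\rceil$ candidates closest to $c$, with ties broken in a fixed way. Given the past, this has probability at least $1/2$.

At a light scale, $|Z|\le N/(W\ell)\le8\ell^4$. By Claim~\ref{cl:nested}, a lucky purchase at a light scale at least halves this set for all later purchases. The suffix therefore contains at most $q=1+\log(8\ell^4)$ lucky purchases.

The start of the suffix depends on the future, so we take a union bound over it. Put $k=\lceil\max\{4q,16\ln\ell\}\rceil$. For fixed $i$, Hoeffding's inequality shows that purchases $i,\ldots,i+k-1$ all occur and include at most $q$ lucky ones with probability at most $\exp(-k/8)\le\ell^{-2}$. Thus the suffix has length at least $k$ with probability at most $1/\ell$. Its expected length is at most $k+1=O(\log\ell)$. Summing over the at most $a$ commodities of $c$ completes the proof.
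\end{proof}

\subsection{Summing the prices}

\begin{lemma}[Heavy scales]\label{lem:heavy}
Over all critical pairs $(c,\pi)$, the $c$-purchases of price $\pi$ at heavy scales have expected total price at most $\E[\Gamma]/2$.
\end{lemma}
\begin{proof}
Fix $\pi$ and $r$, and let $\omega_\pi$ be the total weight of all purchases of price $\pi$. Consider the facilities $c$ for which $(c,\pi)$ is critical and $r$ is heavy. Choose a maximal subset of them with pairwise distances greater than $r/4$. Their balls of radius $r/8$ are disjoint, so at most $\omega_\pi/N$ facilities are chosen.

Every purchase that we must count for $(\pi,r)$ lies within $r/4+r/20<r/2$ of a chosen facility. Consider the $M$th such purchase around one chosen facility, and say that it is a $c$-purchase. All $M$ lie within $r$ of its location. Since $(c,\pi)$ is critical, the site of $c$ permits a full facility of price at most $2sf(c)/|\sigma_c|\le2M\pi$. Hence operation (c) opens a full facility, after which no purchase of scale $r$ occurs in this ball.

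There are thus at most $M$ such purchases per chosen facility. Summing over $r$ and $\pi$ bounds their price by $(\ell M/N)\sum_\pi\pi\omega_\pi=\frac14\sum_\pi\pi\omega_\pi$. A purchase has expected weight $2$, so $\E[\sum_\pi\pi\omega_\pi]\le2\E[\Gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
The prices $\pi\le f(c)$ sum to less than $2f(c)$. Lemmas~\ref{lem:light} and~\ref{lem:heavy}, together with \eqref{eq:opt} and \eqref{eq:noncritical}, give
\[
 \E[\Pi]\le O(a\log\ell+\sqrt s+\ell^6)\Lambda+\E[\Gamma]/2 .
\]
Substituting into Lemma~\ref{lem:reduce} and rearranging yields $\E[\Gamma]=O(\sqrt{sh\log\ell}+\ell^6)\Lambda$. Now apply Lemma~\ref{lem:cost} and Observation~\ref{obs:doubling}.
\end{proof}

\section{Arbitrary opening costs}\label{sec:general}

We now assume nothing about the prices, not even monotonicity or subadditivity. We maintain a fractional solution on greedy bundles of facilities, round it online, and compare it with chains of bundles that approach the optimal facilities.

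\begin{theorem}[Arbitrary costs]\label{thm:general}
For arbitrary prices, there is a randomized algorithm with competitive ratio
\[
 O\!\left(\bigl(\sqrt{s\log n}+\log n\bigr)\log^3(s\log n)\right).
\]
\end{theorem}

\subsection{The algorithm and its bundles}

The parameters of this section are
\[
 \lambda=\ln(s\ell),\qquad W=\max\bigl\{2,\lceil\sqrt{s/\ell}\,\rceil\bigr\},\qquad
 \varepsilon=\frac1{3s\ell^3},\qquad N=8s\ln(2/\varepsilon).
\]

A \emph{bundle} $B$ has a class $\pi\in\mathcal P$, a center in $X$, a radius $r\in\mathcal P$, a target $\tau\subseteq S$, and a width $w\in\{1,W,s\}$. A facility is \emph{eligible} for $B$ if it has price at most $\pi$ and lies within $r$ of the center.

The \emph{pieces} of $B$ are chosen greedily, starting from $U=\tau$. While $U\ne\varnothing$ and some eligible facility offers at least $|U|/w$ commodities of $U$, take an eligible facility $F$ that offers the most. Make it \emph{responsible} for $\tau_{B,F}=\sigma_F\cap U$, and delete this set from $U$. Let $\cov(B)$ be the union of the disjoint sets $\tau_{B,F}$. The number of pieces is at most $k(w)$, where $k(1)=1$ and $k(w)=\min\{s,1+w\ln s\}$ for $w\ge2$. We give $B$ the nominal price $P_B=\pi k(w)$.

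The algorithm keeps a growing collection of bundles with weights $x_B$. Bundles created at different times count as distinct. For the current request $(v,D)$, consider the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
 \min\quad&\sum_{B,F}d(v,F)\,y_{B,F}+\sum_{e\in D}b_ez_e\\
 \text{s.t.}\quad&z_e+\sum_{B,F:\,e\in\tau_{B,F}}y_{B,F}\ge1\quad(e\in D),
 \qquad 0\le y_{B,F}\le x_B,\quad z_e\ge0 .
\end{aligned}
\end{equation}
By duality, its value is the maximum of $\alpha(D)-\sum_Bx_Bg_B$ over $0\le\alpha_e\le b_e$, where
\[
 g_B=\sum_{F\text{ piece of }B}\bigl[\alpha(\tau_{B,F})-d(v,F)\bigr]_+ .
\]
A step takes a maximizer $\alpha$ as its shares, and then does the following.
\begin{enumerate}
\item Multiply every weight $x_B$ by $1+g_B/(TP_B)$.
\item For each $\pi\in\mathcal P$, with probability $\kappa/(T\pi)$, perform a \emph{seeding} of class $\pi$. For every radius $r\in\mathcal P$, it creates these bundles of class $\pi$, center $v$ and radius $r$.
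\begin{itemize}
\item A \emph{fresh} bundle for every width and every target $\tau$. Its weight is $\varepsilon p(\tau)$, where $p(S)=1$ and $p(\tau)=(2s)^{-|\tau|}$ for $\tau\ne S$.
\item For every $\rho\in\mathcal P$, consider the older bundles of class $\pi$ and radius $\rho$ centered within $2\rho$ of $v$. If their total weight is at most $N$, each such bundle $B$ gets a \emph{child}. The child has the width of $B$, target $\cov(B)$ and weight $\varepsilon x_B/N$.
\end{itemize}
\end{enumerate}
This process never looks at the facilities that are actually open. Let $\Phi=\sum_BP_Bx_B$ at the end of the execution.

\begin{lemma}\label{lem:frac}
In every step, the value of \eqref{eq:lp} is at most $\kappa$. All weights stay at most $2$, and $\E[\Phi]\le2\E[\Gamma]$.
\end{lemma}
\begin{proof}
The value equals $\kappa-\sum_Bx_Bg_B$ and is nonnegative. Hence it is at most $\kappa$, and the multiplication raises $\sum_BP_Bx_B$ by at most $\kappa/T$.

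Since $\sum_\tau p(\tau)\le3$, a seeding creates total weight at most $\ell(9+\ell)\varepsilon\le3\ell^2\varepsilon$. Each new bundle has nominal price at most $s\pi$. Over all $\ell$ classes, the expected increase is at most $3s\ell^3\varepsilon\kappa/T=\kappa/T$.

Initial weights are at most $1$. Suppose $g_B>0$. By complementary slackness, some piece $F$ has $y_{B,F}=x_B$ and occurs in a tight covering constraint. Thus $x_B\le1$. Since $g_B\le\kappa\le T$, the step at most doubles $x_B$.
\end{proof}

\subsection{Reducing cost to charges}

\begin{lemma}[Rounding]\label{lem:round}
The fractional process can be rounded online with $\E[\ALG]\le O(\lambda)\E[\Gamma]+O(\Lambda)$.
\end{lemma}
\begin{proof}
Condition on the entire fractional process, and put $L=4\lambda$. Give each bundle an independent uniform threshold $\theta_B\in(0,1]$. Open all its pieces once $Lx_B\ge\theta_B$. This costs at most $L\Phi$ in expectation.

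After the last step of a request, take an optimal solution $(y,z)$ of \eqref{eq:lp}, of value $V$. Weights only increase, so $V$ is at most the total charge of this request. Connect to every piece with $Ly_{B,F}\ge\theta_B$, at expected cost at most $LV$. Serve directly every $e$ with $z_e\ge1/2$, at cost at most $2V$. For any other $e$, the responsible pieces belong to distinct bundles and have total $y$-value at least $1/2$. So $e$ remains unserved with probability at most $\exp(-L/2)=(s\ell)^{-2}$.

We prepare a backup for every such $e$, whether or not it is needed. Let $r$ be the smallest power of two that is at least $\max\{1,4V\}$. As $V\le4s\Lambda$, it takes at most $2\ell$ values. By Markov's inequality, the pieces responsible for $e$ within $r$ of $v$ have total $y$-value at least $1/4$. Make $v$ an \emph{$(e,r)$-guard} unless an earlier one lies within $2r$. If $v$ becomes a guard and no open facility within $r$ offers $e$, open a cheapest such facility. In all cases, $e$ is now offered within $3r$ of $v$. Using this backup when needed costs at most $3rs(s\ell)^{-2}=O(1+V)$ per request in expectation.

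The guards do not depend on the thresholds. A guard opens a facility with probability at most $\exp(-L/4)=1/(s\ell)$. Its price is at most $4\sum x_Bf(F)$, where the sum is over the pieces responsible for $e$ within $r$ of the guard. The radius-$r$ balls around the $(e,r)$-guards are disjoint, so these bounds sum to at most $4\Phi$. Over all pairs $(e,r)$, the guards pay at most $8\Phi$ in expectation. Lemma~\ref{lem:frac} and $n\le\Lambda$ finish the proof.
\end{proof}

\subsection{Following a chain of bundles}

A \emph{chain} is a sequence $B_1,\ldots,B_q$ in which $B_1$ is fresh and each $B_{i+1}$ is a child of $B_i$. Its \emph{current} bundle $B(t)$ in step $t$ is its last member created in an earlier step. The next bound holds in every execution, so we may choose chains in hindsight.

\begin{lemma}[Chains]\label{lem:chain}
If $B_1$ has target $\tau$ and nominal price $P$, then, summing over the steps after its creation,
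\[
 \sum_t\frac{g_{B(t)}}T\le2P\left(\ln\frac2{\varepsilon p(\tau)}+(q-1)\ln\frac N\varepsilon\right).
\]
\end{lemma}
\begin{proof}
Follow the logarithm of the weight of the current bundle. It starts at $\ln(\varepsilon p(\tau))$ and ends at most at $\ln2$. Passing to a child lowers it by $\ln(N/\varepsilon)$. Step $t$ raises it by at least $g_{B(t)}/(2TP)$, since $\ln(1+u)\ge u/2$ on $[0,1]$.
\end{proof}

Fix $c$ and $r\in\mathcal P$, and consider the requests $j$ that use $c$ with $r_{jc}=r$. The \emph{anchor} of $(c,r)$ is the first seeding of class $f(c)$ during these requests, if there is one. It is located within $r$ of $c$.

A step of request $j$ is \emph{ready} if, for every $c$ that $j$ uses, the anchor of $(c,r_{jc})$ occurred in an earlier step. Apply Observation~\ref{obs:wait} to each pair $(c,r)$, with $q=1$. The steps that are not ready have expected total charge at most
\begin{equation}\label{eq:notready}
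 \ell\sum_cf(c)\le3\ell\Lambda .
\end{equation}

Call $(c,r)$ \emph{crowded} if, at the end of the execution, the bundles of class $f(c)$ and radius $r$ centered within $3r$ of $c$ have total weight greater than $N$.

We now build two chains for $c$. List the anchors of its uncrowded pairs in time order, and keep those whose scale $r$ is smaller than all earlier ones in the list. This gives scales $r_1>\cdots>r_q$ at locations $u_1,\ldots,u_q$, where $q\le\ell$. If $q=0$, no chain is needed.

Since $d(u_i,u_{i+1})\le2r_i$ and $(c,r_i)$ is not crowded, every bundle of radius $r_i$ created by the $i$th kept anchor has a child of radius $r_{i+1}$ at the next one. So every width and initial target defines a chain with centers $u_i$ and radii $r_i$. The facility $c$ is eligible for all its members.

\begin{claim}[Lost commodities]\label{cl:residual}
Let $B_1,\ldots,B_q$ be the chain of width $W$ and initial target $S$. Then $\tau_c=\sigma_c\setminus\cov(B_q)$ has at most $s/W$ elements.
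\end{claim}
\begin{proof}
Let $U_i$ be the part of its target that $B_i$ leaves uncovered. The greedy procedure stopped while $c$ was eligible, so $|\sigma_c\cap U_i|\le|U_i|/W$. The sets $U_i$ are disjoint, and their union is $S\setminus\cov(B_q)$.
\end{proof}

\begin{lemma}[Uncrowded pairs]\label{lem:uncrowded}
Over the ready steps, the charges of the sets $D_{jc}$ with $(c,r_{jc})$ uncrowded sum to $O\bigl((\sqrt{s\ell}+\ell)\lambda^2\bigr)\Lambda$.
\end{lemma}
\begin{proof}
Let $B'_1,\ldots,B'_q$ be the chain of width $1$ and initial target $\tau_c$. Since $c$ is eligible and offers $\tau_c$, every $B'_i$ covers $\tau_c$. Every $B_i$ covers $\sigma_c\setminus\tau_c$.

In a ready step $t$ of such a request $j$, the current bundles of both chains have radius at most $r_{jc}$. Their pieces are within $2r_{jc}$ of $c$, and hence within $3r_{jc}$ of $v_j$. By the definition of $g_B$,
\[
 \alpha(D_{jc})\le g_{B(t)}+g_{B'(t)}+3r_{jc}\bigl(k(W)+1\bigr).
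\]
Divide by $T$ and sum over these steps. We have $k(W)=O(W\lambda)$ and $\ln(N/\varepsilon)=O(\lambda)$. Claim~\ref{cl:residual} gives $\ln(1/p(\tau_c))=O(s\lambda/W)$. By Lemma~\ref{lem:chain}, the first two terms contribute
\[
 f(c)\cdot O\bigl(W\ell\lambda^2+s\lambda/W+\ell\lambda\bigr).
\]
Over all $c$, the last term contributes $O(W\lambda)\Lambda$. The lemma follows from \eqref{eq:opt}, $W\ell=O(\sqrt{s\ell}+\ell)$ and $s/W\le\sqrt{s\ell}$.
\end{proof}

\subsection{Summing the charges}

At a crowded scale the chains may break. There, however, the weight already present pays for a bundle of width $s$.

\begin{lemma}[Crowded pairs]\label{lem:crowded}
Over the ready steps, the charges of the sets $D_{jc}$ with $(c,r_{jc})$ crowded sum to at most $\Phi/4+O(\sqrt s)\Lambda$.
\end{lemma}
\begin{proof}
Fix $\pi$ and $r$. Consider the facilities $c$ of price $\pi$ for which $(c,r)$ is crowded and has an anchor, in the order of their anchors. Assign $c$ to an earlier \emph{representative} within distance $6r$, if there is one. Otherwise make $c$ a representative and assign it to itself. The balls of radius $3r$ around the representatives are disjoint. Their number is thus at most $X_{\pi,r}/N$, where $X_{\pi,r}$ is the final weight of all bundles of class $\pi$ and radius $r$.

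For a representative, let $A$ be the fresh bundle of width $s$, target $S$ and radius $8r$ created by its anchor. Every $c$ assigned to this representative is eligible for $A$. Since the width is $s$, the greedy procedure covers all of $\sigma_c$.

At most $2\sqrt s$ pieces of $A$ are responsible for commodities of $\sigma_c$. Indeed, the greedy gains are nonincreasing and sum to at most $s$. After $\lfloor\sqrt s\rfloor$ pieces, the next gain is therefore at most $\sqrt s$, and so at most $\sqrt s$ commodities of $\sigma_c$ remain.

Consider a ready step of request $j$. Let $\mathcal C$ consist of the facilities $c$ that $j$ uses, with $r_{jc}=r$, and that are assigned to this representative. If $\mathcal C\ne\varnothing$, then $A$ already exists, because its anchor is no later than theirs. All its pieces lie within $16r$ of $v_j$. Hence
\[
 \sum_{c\in\mathcal C}\alpha(D_{jc})\le g_A+32\sqrt s\sum_{c\in\mathcal C}r_{jc}.
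\]
By \eqref{eq:opt}, the last terms contribute $O(\sqrt s)\Lambda$ in total. Lemma~\ref{lem:chain}, for the chain consisting of $A$ alone, bounds the contribution of $g_A$ by $2s\pi\ln(2/\varepsilon)=\pi N/4$. Over all representatives, this is at most $\frac14\sum_{\pi,r}\pi X_{\pi,r}\le\Phi/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Adding \eqref{eq:notready} and Lemmas~\ref{lem:uncrowded} and~\ref{lem:crowded} gives
\[
 \E[\Gamma]\le O\bigl((\sqrt{s\ell}+\ell)\lambda^2\bigr)\Lambda+\E[\Phi]/4 .
\]
By Lemma~\ref{lem:frac}, the last term is at most $\E[\Gamma]/2$. Rearrange, and apply Lemma~\ref{lem:round} and Observation~\ref{obs:doubling}.
\end{proof}

\section{Lower bounds}

In this section prices are not rounded. Every subset of $S$ is permitted at every site, at a price that depends only on its size.

\begin{lemma}[A hard instance]\label{lem:hard}
For every integer $1\le h\le s$, there is a distribution over inputs with at most $s(s+1)^{h-1}$ requests on a fixed tree metric, with a bulk discount, such that $\OPT\le2$ and every deterministic algorithm has $\E[\ALG]\ge\sqrt{sh}/6$.
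\end{lemma}
\begin{proof}
Put $t=\lfloor\sqrt{s/h}\rfloor$, $a=ht\le s$ and $m=s+1$. A facility offering $\sigma$ has price $\max\{1,|\sigma|/a\}$. These prices are monotone and subadditive, and have a bulk discount.

Take a complete binary tree of depth $h-1$, in which each edge entering depth $i$ has length $m^{-i}$. Choose a uniform root-to-leaf path $u_0,\ldots,u_{h-1}$. For $i=0,\ldots,h-1$, level $i$ consists of $t$ rounds. Each round draws an independent uniform commodity and issues $m^i$ requests for it at $u_i$. There are at most $am^{h-1}$ requests. A single facility at $u_{h-1}$ offering the drawn commodities gives
\[
 \OPT\le1+\sum_{i=0}^{h-1}tm^i\sum_{l>i}m^{-l}\le1+\frac a{m-1}\le2 .
\]

Call a round of level $i$ \emph{anticipated} if its commodity is already offered by an open facility in the subtree of $u_i$. In any other round the algorithm pays at least $1$. It either opens a facility or sends $m^i$ requests across an edge of length $m^{-i}$.

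Let $Y_i$ be the total price of the open facilities in the subtree of $u_i$ at the end of level $i$, with $Y_{-1}=0$. Let $C_i$ be the cost paid during level $i$. The child $u_i$ is uniform given the earlier levels, so $\E[Y_i]\le\E[Y_{i-1}]/2+\E[C_i]$. Summing gives $\sum_i\E[Y_i]\le2\E[\ALG]$.

A facility offers at most $a$ commodities per unit of price. A round of level $i$ is therefore anticipated with probability at most $a\E[Y_i]/s$. There are $a$ rounds and $ta=ht^2\le s$, so
\[
 \E[\ALG]\ge a-\frac{ta}s\sum_i\E[Y_i]\ge a-2\E[\ALG].
\]
Thus $\E[\ALG]\ge a/3\ge\sqrt{sh}/6$.
\end{proof}

\begin{theorem}[Lower bound for every $n\ge s$]\label{thm:lower}
Every randomized algorithm has competitive ratio $\Omega(\Psi(s,n))$, even under a bulk discount.
\end{theorem}
\begin{proof}
Fotakis~\cite{Fot08} proves that randomized algorithms for online facility location with uniform prices have ratio $\Omega(\log n/\log\log n)$ against an oblivious adversary. This bound applies here if all facilities have the same price and only one commodity is requested.

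For the other term, let $h'=\max\{1,\lfloor\log n/\log(s+1)\rfloor\}$. If $h'\le s$, Lemma~\ref{lem:hard} with $h=h'$ uses at most $n$ requests. By Yao's principle, it gives the ratio $\Omega(\sqrt{s\log n/\log s})$. If $h'>s$, then $s\log(s+1)\le\log n$. Hence $s/\log s=O(\log n/(\log\log n)^2)$, and the first term of $\Psi$ is at most a constant times the second.
\end{proof}

\begin{corollary}
Under a bulk discount, the optimal ratio lies between $\Omega(\Psi)$ and $O(\Psi(\log\log n)^4)$, and it is $O(\Psi\sqrt{\log\log n})$ when $s\ge\log^{12}n$. For arbitrary prices, it lies between $\Omega(\Psi)$ and $O(\Psi\log^4(s\log n))$.
\end{corollary}
\begin{proof}
The bound of Theorem~\ref{thm:general} is $O(\Psi\log^4(s\log n))$, which is $O(\Psi(\log\log n)^4)$ when $s<\log^{12}n$. Otherwise $\log^6n\le\sqrt s$, and we use Theorem~\ref{thm:bulk}. Under a bulk discount, one algorithm achieves both bounds by taking the better guarantee at each restart in Observation~\ref{obs:doubling}. The lower bounds are Theorem~\ref{thm:lower}.
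\end{proof}

\end{document}
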